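\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rescaling under optimal integrability]{Rescaling for quasiregular values under optimal integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 35R45, 35B60}
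\keywords{Quasiregular values, rescaling principle, unique continuation}

\begin{abstract}
Kangasniemi and Onninen showed that a non-constant map with a $(K,\Sigma)$-quasiregular value has a non-constant $K$-quasiregular rescaling limit when $\Sigma\in L^{1+\eps}_\loc$. We find the optimal integrability assumptions for this principle. If $\lambda\abs{\{\Sigma>\lambda\}}\to0$ as $\lambda\to\infty$, and in particular if $\Sigma\in L^1_\loc$, then every sequence of normalized rescalings at a point subconverges to an entire $K$-quasiregular map. Its degree is finite, is independent of the sequence, and is positive exactly when the value is attained to a positive order. If $\Sigma^{1/n}\in L^{n,1}_\loc$, then the convergence is locally uniform and the degree is the local index. Both conditions are necessary for radially non-increasing $\Sigma$. Strong unique continuation and a small $K$ -theorem follow.
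\end{abstract}

\maketitle

\section{Introduction}

Fix a domain $\Omega\subset\R^n$, $n\ge2$, a constant $K\ge1$, and a measurable function $\Sigma\colon\Omega\to[0,\infty)$. A point $y_0\in\R^n$ is a \emph{$(K,\Sigma)$-quasiregular value} of $f\in W^{1,n}_\loc(\Omega,\R^n)$ if
\begin{equation}\label{eq:qrval}
\abs{Df}^n\le KJ_f+\Sigma\,\abs{f-y_0}^n\qquad\text{a.e.\ in }\Omega,
\end{equation}
where $\abs{Df}$ is the operator norm and $J_f=\det Df$. The continuous solutions with $\Sigma\equiv0$ are the \emph{$K$-quasiregular} maps. Their local behavior is described by rescaling: Gutlyanski\u\i, Martio, Ryazanov and Vuorinen \cite{GMRV} proved that the normalized blow-ups of a non-constant quasiregular map are entire quasiregular maps whose degree is the local index.

In the plane, \eqref{eq:qrval} can be studied through the similarity principle \cite{AIM}. For the Cauchy--Riemann operator, this principle persists for square integrable coefficients \cite{BBC}, which corresponds to $\Sigma\in L^1$. In higher dimensions, the theory was developed by Kangasniemi and Onninen \cite{KO1,KO2,KO3} for $\Sigma\in L^{1+\eps}_\loc(\Omega)$, $\eps>0$. Under this assumption, \cite[Theorem 1.1]{KO3} states that if $f$ is non-constant and $f(x_0)=y_0$, then some sequence $c_j(f(x_0+r_jx)-y_0)$ converges on the unit ball, locally uniformly and weakly in $W^{1,n}$, to a non-constant $K$-quasiregular map. The proof relies on the single-value Reshetnyak theorem \cite{KO2} and on Gehring's lemma, and both need $\eps>0$. The recent Reshetnyak and Picard theorems in \cite{KOZ,KZ} also require higher integrability of $\Sigma$.

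We show that rescaling works at the endpoint $\eps=0$, and beyond it. Our assumption is
\begin{equation}\label{eq:weak}
\lim_{\lambda\to\infty}\lambda\,\abs{\{x\in E:\Sigma(x)>\lambda\}}=0\qquad\text{for every compact }E\subset\Omega.
\end{equation}
This holds for all $\Sigma\in L^1_\loc(\Omega)$, and it also allows non-integrable singularities of size $o(\abs{x-x_0}^{-n})$. Solutions may now be discontinuous, so we normalize by integral means. For $x_0\in\Omega$ and small $r>0$, let
\[
a(r)=\Big(\fint_{B(x_0,r)}\abs{f-y_0}^n\Big)^{1/n},\qquad h_r(x)=\frac{f(x_0+rx)-y_0}{a(r)}.
\]

\begin{thm}\label{thm:main}
Let $y_0$ be a $(K,\Sigma)$-quasiregular value of $f\in W^{1,n}_\loc(\Omega,\R^n)$, where $\Sigma$ satisfies \eqref{eq:weak} and $f$ is not a.e.\ equal to $y_0$. Then at every $x_0\in\Omega$ we have $a(r)>0$, and there is an integer $m=m(x_0)\ge0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
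\item Every sequence $r_j\to0$ has a subsequence along which $h_{r_j}$ converges to a $K$-quasiregular map $h\colon\R^n\to\R^n$, weakly in $W^{1,q}_\loc$ for all $q<n$ and strongly in $L^s_\loc$ for all $s<\infty$.
\item If $m\ge1$, every such $h$ is a proper map of degree $m$ with $h^{-1}\{0\}=\{0\}$. If $m=0$, every such $h$ is a constant of modulus one.
\item We have
\[
\frac{m^{1/(n-1)}}{K}\le\liminf_{r\to0}\frac{\log a(r)}{\log r}\le\limsup_{r\to0}\frac{\log a(r)}{\log r}\le(Km)^{1/(n-1)}.
\]
\end{enumerate}
Moreover, the set $\{x\in\Omega:m(x)\ge1\}$ has no accumulation points in $\Omega$.
\end{thm}

By (iii), the limits are non-constant exactly when $a(r)=O(r^\gamma)$ for some $\gamma>0$. This is the case, for example, if $f(x_0)=y_0$ and $f$ is H\"older continuous at $x_0$. Part (iii) also gives strong unique continuation, since $f-y_0$ cannot vanish to infinite order. For the more restrictive inequality $\abs{Df}\le V\abs{f}$ with $V\in L^n$, strong unique continuation is due to Coffman, Pan and Zhang \cite{CPZ}. The last assertion replaces Reshetnyak's theorem, whose literal statement fails for $\Sigma\in L^1$; see \cite{KO2,KOZ}.

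To obtain the mode of convergence in \cite{KO3}, and non-constant limits at all points of $f^{-1}\{y_0\}$, we use the Lorentz condition
\begin{equation}\label{eq:lorentz}
\Sigma^{1/n}\in L^{n,1}_\loc(\Omega).
\end{equation}
It implies \eqref{eq:weak}. It holds when $\Sigma\in L\log^\mu L$ with $\mu>n-1$, a class in which continuity of solutions was shown in \cite{DKO}.

\begin{thm}\label{thm:uniform}
In Theorem \ref{thm:main}, suppose also that \eqref{eq:lorentz} holds, that $f$ is continuous, and that $f(x_0)=y_0$. Then $x_0$ is isolated in $f^{-1}\{y_0\}$, and $m(x_0)$ is positive and equal to the local index $i(x_0,f)$. The convergence in \textup{(i)} is locally uniform and weak in $W^{1,n}_\loc(\R^n,\R^n)$.
\end{thm}

Even for $\Sigma\in L^{1+\eps}_\loc$, this says more than \cite[Theorem 1.1]{KO3}: the radii are arbitrary, the limits are entire, and their degree is determined. Neither of our assumptions can be replaced by a weaker condition on the distribution function of $\Sigma$, for any $n$ or $K$.

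\begin{thm}\label{thm:sharp}
Let $\Omega$ be the unit ball, let $x_0=y_0=0$ and $K\ge1$, and let $\Sigma(x)=\sigma(\abs x)^n$ with $\sigma\colon(0,1)\to[0,\infty)$ non-increasing.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{eq:weak} fails, then \eqref{eq:qrval} has a Lipschitz solution with $f^{-1}\{0\}=\{0\}$ such that, for some $r_j\to0$, the maps $h_{r_j}$ converge locally uniformly to a map that is not $K$-quasiregular. If $\liminf_{t\to0}t\sigma(t)>0$, this can be arranged for every sequence $r_j\to0$.
\item If \eqref{eq:lorentz} fails, then \eqref{eq:qrval} has a continuous solution with $f^{-1}\{0\}=\{0\}$ such that no sequence $c_jf(r_jx)$ converges in measure on the unit ball to a non-constant quasiregular map.
\end{enumerate}
\end{thm}

\subsection{Logarithmic energy}

The usual arguments divide \eqref{eq:qrval} by $\abs{f-y_0}^n$ and integrate. This is not possible when $\Sigma\notin L^1_\loc$. We instead mollify $f$ at a scale $r$ and cut off the values below $r^\beta$. The resulting energy grows no faster than that of a quasiregular map with finitely many zeros. In the statement, $B_R=B(0,R)$ and $\chi_r$ is the mollifier fixed in Section \ref{sec:prelim}.

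\begin{thm}\label{thm:energy}
There are $\delta,\beta>0$, depending only on $n$ and $K$, with the following property. Let $0$ be a $(K,\Sigma)$-quasiregular value of $f\in W^{1,n}(B_4,\R^n)$, where $\sup_{\lambda>0}\lambda\abs{\{\Sigma>\lambda\}}\le\delta^n$ and $f$ is not a.e.\ zero in $B_1$. Then
\[
\limsup_{r\to0}\frac1{\log(1/r)}\int_{B_1}\frac{\abs{D(\chi_r*f)}^n}{(\abs{\chi_r*f}^2+r^{2\beta})^{n/2}}<\infty.
\]
\end{thm}

The proof uses estimates below the natural exponent $n$. These originate with Iwaniec \cite{Iw}, and we derive them by Lipschitz truncation as in Lewis \cite{Le} and Faraco--Zhong \cite{FZ}. They show that the Jacobian controls the derivative on average at scale $r$. A commutator estimate, in the spirit of \cite{CET}, transfers this control to $\chi_r*f$. We can then adapt the $\log\log$ estimate of Manfredi--Villamor \cite{MV} and Onninen--Zhong \cite{OZ}.

\subsection{Small $K$ -theorem}

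For $n\ge3$, there is $K_0(n)>1$ such that non-constant $K$-quasiregular maps with $K<K_0(n)$ are local homeomorphisms; see Rajala \cite{Ra} for an explicit value. A non-constant limit $h$ in Theorem \ref{thm:main} has $i(0,h)=m$, and a proper quasiregular map of $\R^n$ of degree one is a homeomorphism. Hence we obtain the following extension of \cite[Theorem 1.3]{KO3}.

\begin{cor}
If $n\ge3$ and $K<K_0(n)$ in Theorem \ref{thm:main}, then $m\le1$ everywhere, and every non-constant limit is a quasiconformal homeomorphism of $\R^n$.
\end{cor}

\section{Preliminaries on classical topics}\label{sec:prelim}

From now on $y_0=0$ and $\sigma=\Sigma^{1/n}$. Constants $C$ depend only on $n$ and $K$ unless indicated otherwise. Constants $C_f,c_f>0$ may also depend on $f$, but not on the scale $r$. For a ball $B$, we write $\lambda B$ for the concentric dilate, $f_B$ for the mean of $f$, and
\[
a_f(B)=\Big(\fint_B\abs f^n\Big)^{1/n},\qquad o_f(B)=\Big(\fint_B\abs{f-f_B}^n\Big)^{1/n}.
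\]
We often drop the subscript. The area of the unit sphere is $\omega$, the Hardy--Littlewood maximal operator is $\cM$, and $t^\pm=\max(\pm t,0)$. We fix a non-negative $\chi\in C_0^\infty(B_1)$ with $\int\chi=1$ and $\chi>0$ on $\overline{B_{3/4}}$, and put $\chi_r(x)=r^{-n}\chi(x/r)$.

\subsection{Weak Lebesgue spaces}

Let $[\sigma]_E=\sup_{\lambda>0}\lambda\abs{\{x\in E:\sigma(x)>\lambda\}}^{1/n}$. This quantity is invariant under the rescaling $\sigma\mapsto r\sigma(x_0+r\,\cdot)$. Condition \eqref{eq:weak} implies that $[\sigma]_{B(x_0,r)}\to0$ as $r\to0$. If $B$ has radius $r$, $1\le q<n$, and $u\in W_0^{1,q}(B,\R^n)$, then
\begin{equation}\label{eq:hardy}
r\Big(\fint_B\sigma^q\Big)^{1/q}\le C(n,q)[\sigma]_B,\qquad\norm{\sigma u}_{q}\le C(n,q)[\sigma]_B\norm{Du}_{q}.
\end{equation}
Indeed, the symmetric decreasing rearrangement of $\sigma|_B$ is at most $C[\sigma]_B/\abs x$. The first bound follows at once, and the second follows from the Hardy--Littlewood, Hardy and P\'olya--Szeg\H o inequalities.

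\subsection{Quasiregular maps}

We use the following facts from \cite{Ri,IM}. A non-constant $K$-quasiregular map $h$ is open and discrete, and $i(x,h)\ge1$ at every point. If $h$ is defined on a ball $B$ of radius $r$, then
\begin{equation}\label{eq:holder}
\abs{h(x)-h(y)}\le C(\abs{x-y}/r)^{1/K}\,o_h(B)\qquad\text{for }x,y\in\tfrac12B.
\end{equation}
In particular, bounded entire quasiregular maps are constant, and $L^n_\loc$-convergence of $K$-quasiregular maps is locally uniform. By \cite[Theorem III.4.7]{Ri}, if $h$ is non-constant and $h(0)=0$, then there is $c>0$ with
\begin{equation}\label{eq:martio}
\abs{h(x)}\ge c\abs x^{\nu}\quad\text{near }0,\qquad\nu=(K\,i(0,h))^{1/(n-1)}.
\end{equation}

\subsection{Jacobians and Lipschitz truncation}

Suppose that $f_j$ and $h$ belong to $W^{1,n}_\loc$, and that $f_j\rightharpoonup h$ in $W^{1,q}_\loc$ for some $q>n^2/(n+1)$. Then $J_{f_j}\to J_h$ as distributions; see \cite{Ba,IM}.

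Let $F\in W^{1,n}(\R^n,\R^n)$ have compact support, and let $G_\lambda=\{\cM\abs{DF}\le\lambda\}$. There is a compactly supported $C(n)\lambda$-Lipschitz map $F^\lambda$ with $F^\lambda=F$ and $DF^\lambda=DF$ a.e.\ on $G_\lambda$; see \cite{AF}. The weak type estimate for $\cM$ gives
\begin{equation}\label{eq:T}
\lambda^n\abs{\R^n\setminus G_\lambda}\le C\,T(\lambda),\qquad T(\lambda):=\lambda^{n-1}\int_{\{\abs{DF}>\lambda/2\}}\abs{DF}.
\end{equation}

\subsection{Degree on regular spheres}

Let $f\in W^{1,n}(B_4,\R^n)$, let $S\subset B_3$ be a sphere, and let $S^s$ be its $s$-neighborhood in $B_4$. We call $S$ \emph{$A$-regular} if $\int_{S^s}\abs{Df}^n\le As$ for all $s>0$, and \emph{regular} if this holds for some $A$. For a given center, the radii of the spheres that are not $A$-regular form a set of measure at most $C\norm{Df}_n^n/A$, by the one-dimensional maximal theorem.

If $S$ is $A$-regular, the Poincar\'e inequality gives $o(B(x,s))\le C(As)^{1/n}$ for $x\in S$ and $s\le1$. Hence $\chi_r*f$ converges uniformly on $S$ as $r\to0$. We use the continuous limit as the representative of $f$ on $S$; for a.e.\ radius it agrees with the usual restriction. Then
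\begin{equation}\label{eq:regular}
\abs{\chi_r*f-f}\le C(Ar)^{1/n}\qquad\text{on }S.
\end{equation}
A ball $D$ is \emph{admissible} if $\partial D$ is regular and $f$ has no zeros on $\partial D$. In that case $\deg(f,D)$ denotes the degree of $f/\abs f$ on $\partial D$.

\section{Estimates below the natural exponent}

We say that $f\in W^{1,n}_\loc$ has \emph{defect} $e\ge0$ if $\abs{Df}^n\le KJ_f+e^n$ a.e. A map with a $(K,\Sigma)$-quasiregular value at $0$ has defect $\sigma\abs f$.

\subsection{A Caccioppoli inequality}

The exponent $p$ in the next lemma is fixed for the rest of the paper. Note that $p>n-1$, and that $p^*=np/(n-p)>n$.

\begin{lemma}\label{lem:veryweak}
There is $p=p(n,K)\in(n^2/(n+1),n)$ with the following property. Let $F\in W^{1,n}(\R^n,\R^n)$ have compact support and satisfy $\abs{DF}^n\le2KJ_F+e^n$. Let $q\in[p,n)$, $\Lambda>0$, and $\Psi(t)=\min(t^n,\Lambda^{n-q}t^q)$. Then
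\[
\int\Psi(\abs{DF})\le C\int\Psi(e)\qquad\text{and}\qquad\norm{DF}_q\le C\norm e_q.
\]
\end{lemma}

\begin{proof}
Since $\int J_{F^\lambda}=0$, we have $\int_{G_\lambda}J_F\le CT(\lambda)$ by \eqref{eq:T}. On $G_\lambda$ we have $\abs{DF}\le\lambda$, and so $\abs{DF}^n-2KJ_F\le3K\min(e,\lambda)^n$. Therefore
\[
\int\min(\abs{DF},\lambda)^n\le CT(\lambda)+C\int\min(e,\lambda)^n.
\]
Put $\eps=n-q$, and integrate over $\lambda>\Lambda$ against $\eps\Lambda^\eps\lambda^{-1-\eps}\,d\lambda$. The integral of $\min(t,\lambda)^n$ lies between $\Psi(t)$ and $2\Psi(t)$. The integral of $\lambda^{n-1}t\,\mathbf 1_{\{t>\lambda/2\}}$ vanishes for $t\le\Lambda/2$, and is otherwise at most $\eps2^{q-1}(q-1)^{-1}\Lambda^\eps t^q\le C\eps\Psi(t)$. Thus
\[
\int\Psi(\abs{DF})\le C\eps\int\Psi(\abs{DF})+C\int\Psi(e).
\]
If $p$ is close enough to $n$, the first term on the right can be absorbed. The second claim follows by dividing by $\Lambda^\eps$ and letting $\Lambda\to0$.
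\end{proof}

Let $f$ have defect $e$, let $\eta\ge0$ be a smooth cutoff function, and let $c\in\R^n$. By Young's inequality, $F=\eta(f-c)$ satisfies
\begin{equation}\label{eq:cutoff}
\abs{DF}^n\le2KJ_F+C(\eta e+\abs{f-c}\abs{\nabla\eta})^n.
\end{equation}
Using Lemma \ref{lem:veryweak} for $q<n$, and $\int J_F=0$ for $q=n$, we get
\begin{equation}\label{eq:cacc}
\norm{D(\eta(f-c))}_q\le C\norm{\eta e}_q+C\norm{\abs{f-c}\nabla\eta}_q,\qquad p\le q\le n.
\end{equation}

\subsection{Maps with small defect}

The following stability result is of the type proved by Yan and Zhou \cite{YZ} for almost conformal maps.

\begin{lemma}\label{lem:closure}
Let $U$ be a domain, and let $f_j\in W^{1,n}_\loc(U,\R^n)$ have defects $e_j\to0$ in $L^p_\loc(U)$. If $(f_j)$ is bounded in $L^n_\loc(U)$, then a subsequence converges to a $K$-quasiregular map, weakly in $W^{1,p}_\loc$ and strongly in $L^n_\loc$.
\end{lemma}

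\begin{proof}
By \eqref{eq:cacc}, a subsequence converges in the stated senses to some $h$. Fix a ball $B\Subset U$ and a cutoff $\eta$ with $\eta=1$ on $B$, and let $F_j=\eta f_j$. Choose $\Lambda_j\to\infty$ with $\Lambda_j^{n-p}\norm{\eta e_j}_p^p\to0$, and let $\Psi_j(t)=\min(t^n,\Lambda_j^{n-p}t^p)$. By \eqref{eq:cutoff} and Lemma \ref{lem:veryweak}, the integrals $\int\Psi_j(\abs{DF_j})$ are bounded. If $T_j$ is the function \eqref{eq:T} for $F_j$, then
\[
\int_0^{\Lambda_j}T_j(\lambda)\frac{d\lambda}\lambda=\frac1{n-1}\int\abs{DF_j}\min(2\abs{DF_j},\Lambda_j)^{n-1}\le C\int\Psi_j(\abs{DF_j}).
\]
Hence there are $\lambda_j\in[1,\Lambda_j]$ with $T_j(\lambda_j)\to0$.

Let $\tilde F_j=F_j^{\lambda_j}$. Then $\int\abs{D\tilde F_j}^n\le\int\Psi_j(\abs{DF_j})+CT_j(\lambda_j)$, and $\tilde F_j=F_j$ outside a set whose measure tends to zero. It follows that $\tilde F_j\rightharpoonup h$ in $W^{1,n}(B)$. Moreover,
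\[
\int_B\big(\abs{D\tilde F_j}^n-KJ_{\tilde F_j}\big)^+\le C\int_B\min(e_j,\lambda_j)^n+CT_j(\lambda_j)\to0
\]
by the choice of $\Lambda_j$. Weak lower semicontinuity of the norm and weak continuity of the Jacobian now give $\int\zeta(\abs{Dh}^n-KJ_h)\le0$ for all non-negative $\zeta\in C_0^\infty(B)$.
\end{proof}

We write $E_r(x)=\big(\fint_{B(x,r)}\abs{Df}^p\big)^{1/p}$.

\begin{lemma}\label{lem:local}
There are $\theta\in(0,1/4)$ and $C_0$, depending only on $n$ and $K$, such that the following hold whenever $f\in W^{1,n}(B,\R^n)$ has defect $e$ in $B=B(x,r)$. First,
\begin{equation}\label{eq:decay}
o(\theta B)\le\frac14o(B)+Cr\Big(\fint_{\frac12B}e^p\Big)^{1/p}.
\end{equation}
Second, for every $\eps>0$ there is $C_\eps=C(n,K,\eps)$ with
\begin{equation}\label{eq:positive}
E_{r/2}(x)^n\le C_0\,(\chi_r*J_f)(x)+\eps E_r(x)^n+C_\eps\Big(\fint_Be^p\Big)^{n/p}.
\end{equation}
\end{lemma}

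\begin{proof}
We may assume that $B=B_1$, that $f_B=0$, and that $f$ is non-constant.

By \eqref{eq:holder}, we can choose $\theta$ so that $o_h(B_\theta)\le1/8$ for every $K$-quasiregular $h$ on $B_{1/2}$ with $\int_{B_{1/2}}\abs h^n\le\abs{B_1}$. Suppose that \eqref{eq:decay} fails with $C=j$ for a map $f_j$, normalized by $o_{f_j}(B_1)=1$. Then $1/4<o_{f_j}(B_\theta)\le2/\theta$, and $e_j\to0$ in $L^p(B_{1/2})$. The limit given by Lemma \ref{lem:closure} contradicts the choice of $\theta$.

Suppose next that \eqref{eq:positive} fails with $C_\eps=j$ for a map $f_j$, normalized by $E_1(0)=1$. The numbers $\chi*J_{f_j}(0)$ are bounded, by integration by parts and the Sobolev inequality, since $(n-1)/p+1/p^*\le1$. Hence $e_j\to0$ in $L^p(B_1)$. Along a subsequence, $f_j$ tends to a $K$-quasiregular map $h$, and $\chi*J_{f_j}(0)\to\chi*J_h(0)$. By \eqref{eq:cacc},
\[
\limsup_{j\to\infty}\Big(\fint_{B_{1/2}}\abs{Df_j}^p\Big)^{n/p}\le C\,o_h(B_{3/4})^n\le C\int_{B_{3/4}}\abs{Dh}^n\le C_0\,\chi*J_h(0),
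\]
with $C_0$ independent of $\eps$. For this $C_0$, the failure of \eqref{eq:positive} makes the left side at least $C_0\,\chi*J_h(0)+\eps$, a contradiction.
\end{proof}

\subsection{Decay of oscillation}

Let $0$ be a $(K,\Sigma)$-quasiregular value of $f\in W^{1,n}(B,\R^n)$, where $B$ has radius $r$, and let $e=\sigma\abs f$. Fix $q\in[p,n)$. If $[\sigma]_B$ is small in terms of $n,K,q$, then \eqref{eq:hardy} lets us absorb the term $\norm{\eta e}_q$ in \eqref{eq:cacc} with $c=0$. Together with the Sobolev inequality, this gives
\begin{equation}\label{eq:reverse}
r\Big(\fint_{\frac12B}\abs{Df}^q\Big)^{1/q}+\Big(\fint_{\frac12B}\abs f^{q^*}\Big)^{1/q^*}\le C(n,K,q)\,a(B).
\end{equation}
Put $p_1=(p+n)/2$ and $\kappa(B)=(\fint_B\sigma^{p_1})^{1/p_1}$. Use \eqref{eq:reverse} with one fixed $q$ for which $1/p_1+1/q^*\le1/p$. By H\"older's inequality and \eqref{eq:hardy}, if $[\sigma]_B\le\delta$, then
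\begin{equation}\label{eq:defect}
\Big(\fint_{\frac12B}e^p\Big)^{1/p}\le C\kappa(B)\,a(B),\qquad r\kappa(B)\le C[\sigma]_B.
\end{equation}
Here $\delta=\delta(n,K)\in(0,1)$. We will decrease $\delta$ finitely many times, and the constants $C$ do not depend on it.

Write $o_i=o(\theta^iB)$, $b_i=\abs{f_{\theta^iB}}$ and $\kappa_i=\theta^ir\,\kappa(\theta^iB)\le C\delta$. Since $a(\theta^iB)\le o_i+b_i$, the estimates \eqref{eq:decay} and \eqref{eq:defect} yield, for small $\delta$,
\begin{equation}\label{eq:recursion}
o_{i+1}\le\tfrac13o_i+C\kappa_ib_i,\qquad\abs{f_{\theta^{i+1}B}-f_{\theta^iB}}\le Co_i.
\end{equation}

\begin{lemma}\label{lem:iteration}
If $[\sigma]_B\le\delta$, then $o_i\le2^{-i}o_0+C\delta b_i$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Choose $C_1$ with $o_{i+1}\le\frac13o_i+C_1\delta b_i$ and $b_i\le b_{i+1}+C_1o_i$, and assume that $C_1^2\delta\le1/15$. Then $o_{i+1}\le\frac25o_i+C_1\delta b_{i+1}$. If $o_i\le2^{-i}o_0+2C_1\delta b_i$, then $o_i\le\frac54(2^{-i}o_0+2C_1\delta b_{i+1})$, and hence $o_{i+1}\le2^{-i-1}o_0+2C_1\delta b_{i+1}$. The claim follows by induction.
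\end{proof}

\section{Bound on the logarithmic energy}\label{sec:energy}

Throughout this section, $f$ is as in Theorem \ref{thm:energy}, so that $[\sigma]_{B_4}\le\delta$. Define $\beta\in(0,1)$ by $\theta^{2\beta}=1/2$. Lemma \ref{lem:iteration}, started from a radius in $(\theta,1]$, gives
\begin{equation}\label{eq:power}
o(B(x,s))\le C_fs^{2\beta}+C\delta\abs{f_{B(x,s)}},\qquad x\in B_3,\ 0<s\le1.
\end{equation}
For small $r>0$, we put
\begin{gather*}
F=\chi_r*f,\qquad\tau=r^\beta,\qquad L=\log(1/\tau),\qquad\rho=(\abs F^2+\tau^2)^{1/2},\\
v=\log\rho,\qquad g=E_r/\rho,\qquad k(x)=\kappa(B(x,2r)).
\end{gather*}
Then $v\ge-L$ and $\abs{\nabla v}\le\abs{DF}/\rho\le Cg$. Our goal is to show that $\int_{B_1}g^n\le C_fL$.

Let $x\in B_3$ and $B=B(x,20r)$. For $\abs{y-x}\le10r$ we have $\abs{F(y)-f_B}\le Co(B)$. If $\delta$ is small, and $r$ is so small that $C_f(20r)^{2\beta}\le\delta\tau$, then \eqref{eq:power} gives $o(B)\le C\delta\rho(x)$ and $a(B)\le C\rho(x)$. Using \eqref{eq:cacc} with $c=f_B$, and \eqref{eq:defect}, we conclude that
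\begin{equation}\label{eq:slow}
\begin{gathered}
rg(x)\le C\delta,\qquad\Big(\fint_{B(x,r)}e^p\Big)^{1/p}\le Ck(x)\rho(x),\\
\tfrac12\rho(x)\le\rho(y)\le2\rho(x)\quad\text{for }\abs{y-x}\le10r.
\end{gathered}
\end{equation}

Next, $k\le C/r$ and $k^{p_1}\le\cM(\sigma^{p_1}\mathbf 1_{B_4})$ on $B_3$. As $\cM$ is bounded on weak $L^{n/p_1}$, we have $\abs{B_3\cap\{k>\lambda\}}\le C\lambda^{-n}$. Hence
\begin{equation}\label{eq:klog}
\int_{B_3}k^n\le CL.
\end{equation}
Finally, since $F\to f$ in $L^n(B_1)$, for small $r$ we have
\begin{equation}\label{eq:anchor}
\abs v\le C_f\quad\text{on a subset of $B_1$ of measure at least }c_f.
\end{equation}

\subsection{Step 1: A Caccioppoli inequality for the mollified map}

\begin{lemma}\label{lem:commutator}
On $B_3$ we have $\chi_r*J_f=J_F+\dive Y$, where $Y$ is smooth and $\abs Y\le CrE_r^n$.
\end{lemma}

\begin{proof}
The forms $\xi_i=df^{i+1}\wedge\dots\wedge df^n$ are weakly closed, and $d(f^i\xi_i)=\xi_{i-1}$ for $1\le i\le n-1$. Let $\gamma_i=\chi_r*(f^i\xi_i)-F^i(\chi_r*\xi_i)$. Then $d\gamma_i=\chi_r*\xi_{i-1}-dF^i\wedge(\chi_r*\xi_i)$. By telescoping,
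\[
(\chi_r*J_f-J_F)\,dx=d\sum_{i=1}^{n-1}(-1)^{i-1}dF^1\wedge\dots\wedge dF^{i-1}\wedge\gamma_i.
\]
We have $\abs{DF}\le CE_r$. Since $(n-1)/p+1/p^*\le1$, the H\"older and Sobolev--Poincar\'e inequalities give
\[
\abs{\gamma_i(x)}\le C\fint_{B(x,r)}\abs{f-F(x)}\abs{Df}^{n-i}\le CrE_r(x)^{n-i+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $\phi\in C^{1,1}_\loc(\R)$ satisfy $0<\phi'\le\phi$ and $\abs{\phi''}\le\phi'$ on $[-L,\infty)$. Put
\[
z=\tau^2/\rho^2=e^{-2(v+L)},\qquad w=(1-z)\phi'(v)+nz\phi(v)\ge\phi'(v).
\]
Let $\eta\ge0$ be Lipschitz and supported in $B_{5/2}$, and let $\ell(x)=\esssup_{B(x,2r)}\abs{\nabla\eta}$. Then
\[
\int\eta^nwg^n\le C\int\eta^{n-1}\ell\,\phi(v)g^{n-1}+C\int w(r\ell g)^n+C\int\eta^nwk^n.
\]
\end{lemma}

\begin{proof}
Let $P=w\rho^{-n}$ and $W=\eta^nP$. As a function of $v$, the weight $w$ satisfies
\[
\abs{dw/dv}\le(1-z)\phi'+(3n+2)z\phi\le4w.
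\]
Thus $r\abs{\nabla\log P}\le C\delta$ by \eqref{eq:slow}. Write
\[
I=\int WE_r^n=\int\eta^nwg^n,\qquad I'=\int P(r\ell E_r)^n=\int w(r\ell g)^n.
\]
By the theorems of Fubini and Jensen, $E_r(x)^n\le C\fint_{B(x,2r)}E_{r/2}^n$. Also, $\sup_{B(y,2r)}W\le CP(y)(\eta(y)+2r\ell(y))^n$ and $E_{r/2}\le CE_r$. Hence
\[
I\le C\int WE_{r/2}^n+CI'.
\]
Multiply \eqref{eq:positive} by $W$ and integrate. By Lemma \ref{lem:commutator} and \eqref{eq:slow},
\[
\int WE_{r/2}^n\le C_0\int WJ_F+C\int r\abs{\nabla W}E_r^n+\eps I+C_\eps\int\eta^nwk^n.
\]
Young's inequality gives $r\abs{\nabla W}\le(C\delta+\eps)W+C_\eps P(r\ell)^n$. We choose $\eps$ and $\delta$ small in terms of $n$ and $K$, and absorb the multiples of $I$. This leaves
\[
I\le C\int WJ_F+CI'+C\int\eta^nwk^n.
\]

It remains to estimate the Jacobian term. Consider the $C^1$ vector field
\[
X(y)=\phi\big(\tfrac12\log(\abs y^2+\tau^2)\big)\,(\abs y^2+\tau^2)^{-n/2}\,y.
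\]
A direct computation gives $(\dive X)(F)=P$. By the Piola identity, $PJ_F=\dive\big((\adj DF)X(F)\big)$. Since $\abs{X(F)}\le\phi(v)\rho^{1-n}$, integration by parts yields $\int WJ_F\le C\int\eta^{n-1}\ell\,\phi(v)g^{n-1}$.
\end{proof}

\subsection{Step 2: A sphere without zeros}

\begin{lemma}\label{lem:sphere}
There is $t\in(1,2)$ such that $B_t$ is admissible.
\end{lemma}

\begin{proof}
Let $r$ be so small that $\Lambda:=L^{1/n}\ge n$, and let
\[
\phi(s)=\int_{-\infty}^s(\Lambda+\xi^-)^{-n}\,d\xi.
\]
Then $\phi$ satisfies the assumptions of Lemma \ref{lem:weighted}, and $\phi(s)^n\le(1+s^+)^n\phi'(s)^{n-1}$. We have $\phi'\le1/L$. Since $\phi(s)e^{-2s}$ is decreasing, we also have $z\phi(v)\le\phi(-L)\le1/L$. Thus $w\le(n+1)/L$.

Apply Lemma \ref{lem:weighted} with a fixed $\eta$ that equals $1$ on $B_2$. The last two terms are bounded independently of $r$, by \eqref{eq:slow} and \eqref{eq:klog}. The integrand of the first term is at most $(\eta^nwg^n)^{1-1/n}\ell(1+v^+)$, and $v^+\le\abs F+1$ is bounded in $L^n(B_3)$. By Young's inequality, $\int_{B_2}wg^n\le C_f$.

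The function $u=\log(1+v^-/\Lambda)$ satisfies $\abs{\nabla u}^n\le\phi'(v)\abs{\nabla v}^n\le Cwg^n$. By \eqref{eq:anchor} and the Poincar\'e inequality, $\norm u_{W^{1,n}(B_2)}\le C_f$. Fix $A$, independently of $r$, so that $\partial B_t$ is $A$-regular for a set of $t\in(1,2)$ of measure at least $1/2$. By Fubini's theorem and the Sobolev embedding on spheres, $u\le C_f$ on one of these spheres. There $\rho\ge\exp(-C_fL^{1/n})$, so \eqref{eq:regular} gives
\[
\abs f\ge\exp(-C_fL^{1/n})-e^{-L}-CA^{1/n}e^{-L/(n\beta)}.
\]
The right side is positive once $r$ is small enough.
\end{proof}

\subsection{Step 3: The energy bound and its consequences}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Fix the sphere $S=\partial B_t$ of Lemma \ref{lem:sphere}, and let $r$ be small. We use Lemma \ref{lem:weighted} with $\phi(s)=s+L+1$, for which $1\le w\le n+1$. Take $0\le\eta\le1$ with $\eta=1$ on $B_t$, $\eta=0$ outside $B_{t+r}$, and $\abs{\nabla\eta}\le1/r$. Then $\ell\le r^{-1}\mathbf 1_{S^{3r}}$ a.e.

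By \eqref{eq:regular} and \eqref{eq:slow}, we have $c_f\le\rho\le C_f$ on $S^{3r}$. Hence $\phi(v)\le C_fL$ there. Since $S$ is regular,
\[
\int_{S^{3r}}g^n\le C_f\int_{S^{4r}}\abs{Df}^n\le C_fr,\qquad\text{and so}\qquad\int_{S^{3r}}g^{n-1}\le C_fr.
\]
The three terms on the right in Lemma \ref{lem:weighted} are thus at most $C_fL$, $C_fr$ and $CL$, where we used \eqref{eq:klog} for the last one. Therefore
\begin{equation}\label{eq:energy}
\int_{B_1}g^n\le C_fL.\qedhere
\end{equation}
\end{proof}

\begin{cor}\label{cor:finite}
There are $N,M\in[1,\infty)$, depending on $f$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a(B(x,s))\ge s^N$ for all $x\in B_{1/2}$ and all small $s>0$.
\item If $D_1,\dots,D_l\subset B_1$ are pairwise disjoint admissible balls, then $\sum_i\abs{\deg(f,D_i)}\le M$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:energy} and \eqref{eq:anchor}, $\norm v_{W^{1,n}(B_1)}\le C_fL^{1/n}$. Trudinger's inequality and Jensen's inequality then give
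\[
\abs{v_{B(x,s)}}\le C_fL^{1/n}\log^{1-1/n}(1/s),\qquad x\in B_{1/2},\ s\le1/2.
\]
Choose $N\ge1$ with $C_fN^{1/n}\le N/2$. For small $s$, choose $r$ so that $\tau=s^N$. Then $r\le s$ and $v_{B(x,s)}\ge\frac N2\log s$. By Jensen's inequality,
\[
s^{N/2}\le\fint_{B(x,s)}\rho\le s^N+Ca(B(x,2s)),
\]
which implies (i).

For (ii), by \eqref{eq:regular} there is $c>0$ such that, for small $r$, the degree of $F$ in $D_i$ equals $\deg(f,D_i)$ at every $y\in B_c$. A change of variables gives
\[
\sum_i\abs{\deg(f,D_i)}\int_{B_c}\frac{dy}{(\abs y^2+\tau^2)^{n/2}}\le\int_{B_1}\frac{\abs{J_F}}{\rho^n}\le C_fL,
\]
where $C_f$ does not depend on the balls. The integral on the left is $(\omega+o(1))L$ as $r\to0$.
\end{proof}

\section{Rescaling principle}

Let $f$ be as in Theorem \ref{thm:main}, and let $U$ be the open set of points that have a neighborhood in which $f=0$ a.e. If $x_0\notin U$, then a translation and a dilation bring us to the setting of Section \ref{sec:energy}, with $x_0$ at the origin. By Corollary \ref{cor:finite} (i), a neighborhood of $x_0$ misses $U$. Thus $U$ is also closed in $\Omega$, and hence empty.

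We may therefore assume that $x_0=0$ and that Corollary \ref{cor:finite} applies. The map $h_r$ has a $(K,\sigma_r^n)$-quasiregular value at $0$, where $\sigma_r(x)=r\sigma(rx)$. For every $R>0$, we have $[\sigma_r]_{B_R}=[\sigma]_{B_{rR}}\to0$ as $r\to0$.

\subsection{Limits of bounded sequences}

\begin{lemma}\label{lem:limits}
Let $r_j\to0$, and suppose that $h_j=h_{r_j}$ is bounded in $L^n_\loc(\R^n)$. Then a subsequence converges, as in Theorem \ref{thm:main} \textup{(i)}, to a $K$-quasiregular map $h\colon\R^n\to\R^n$ with $a_h(B_1)=1$. The map $h$ has no zeros outside the origin. If $h(0)=0$, then there are arbitrarily small admissible balls $D$ centered at $0$ with $\deg(f,D)=i(0,h)$; in particular, $i(0,h)\le M$.
\end{lemma}

\begin{proof}
By \eqref{eq:reverse}, the sequence is bounded in $W^{1,q}_\loc$ for every $q<n$. By \eqref{eq:defect}, its defects tend to zero in $L^p_\loc$. The first claim now follows from Lemma \ref{lem:closure} and the Rellich--Kondrachov theorem.

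Suppose that $h(x_1)=0$. Then $h$ is non-constant, so $x_1$ is its only zero in some ball $\overline{B(x_1,2\eps)}$. If $x_1\ne0$, we take $\eps<\abs{x_1}/4$. By Fubini's theorem, there are $t_j\in(\eps,2\eps)$ such that the spheres $S_j=\partial B(x_1,t_j)$ have the following properties: $r_jS_j$ is regular for $f$, the norms $\norm{h_j-h}_{W^{1,p}(S_j)}$ are bounded, and $\norm{h_j-h}_{L^p(S_j)}\to0$. Since $p>n-1$, it follows that $\sup_{S_j}\abs{h_j-h}\to0$.

For large $j$, the ball $D_j=B(r_jx_1,r_jt_j)$ is thus admissible, and $\deg(f,D_j)=i(x_1,h)\ge1$. If $x_1\ne0$, then infinitely many of the $D_j$ are pairwise disjoint, contrary to Corollary \ref{cor:finite} (ii). If $x_1=0$, we obtain the last claim.
\end{proof}

\subsection{Doubling}

We next upgrade the finite order of vanishing to a bound at all scales. The selection of radii is a variant of P\'olya peaks.

\begin{lemma}\label{lem:doubling}
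There is $\Gamma<\infty$ such that $\norm f_{L^n(B_{Rr})}\le C_fR^\Gamma\norm f_{L^n(B_r)}$ whenever $1\le R\le1/r$.
\end{lemma}

\begin{proof}
Fix $\Gamma>1+\max(N,(KM)^{1/(n-1)})$. For $t\ge0$, let
\[
A(t)=\log\norm f_{L^n(B_{e^{-t}})},\qquad H(t)=A(t)+\Gamma t.
\]
The function $A$ is continuous and non-increasing, and $H(t)\to\infty$ by Corollary \ref{cor:finite} (i). Hence the set $Q=\{t\ge0:H(t)=\max_{[0,t]}H\}$ is closed and unbounded, and it contains $0$.

Suppose that $[0,\infty)\setminus Q$ has components $(t_j,t_j')$ with $t_j'-t_j\to\infty$. Then $t_j\to\infty$, and $H\le H(t_j)$ on $[0,t_j']$. Put $r_j=e^{-t_j}$. For every fixed $R>0$, we get $a_{h_{r_j}}(B_R)\le R^{\Gamma-1}$ for large $j$. Lemma \ref{lem:limits} gives a limit $h$ with $a_h(B_1)=1$ and $a_h(B_R)\le R^{\Gamma-1}$ for all $R>0$. Thus $h(0)=0$ and $i(0,h)\le M$. As $\Gamma-1>(KM)^{1/(n-1)}$, this contradicts \eqref{eq:martio}.

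The lengths of the components are therefore bounded by some $T$. Given $0\le s\le t$, choose $t'\in Q\cap[t,t+T]$. Then
\[
A(s)\le A(t')+\Gamma(t'-s)\le A(t)+\Gamma(t-s+T).\qedhere
\]
\end{proof}

\subsection{Degree and growth of the limits}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemmas \ref{lem:limits} and \ref{lem:doubling}. As in \cite{GMRV}, we study the set $\cT$ of all limits. Extend $f$ by zero outside $B_4$. The curve $r\mapsto h_r$ is continuous in $L^n_\loc(\R^n)$, and it is precompact as $r\to0$. Hence $\cT$ is compact and connected. By \eqref{eq:holder}, this also holds in the topology of locally uniform convergence.

No $h\in\cT$ vanishes on $\partial B_1$. Consequently, the degree $m$ of $h/\abs h$ on $\partial B_1$ is the same for all $h\in\cT$. Also, there is $c\in(0,1)$ with $c\le\abs h\le1/c$ on $\partial B_1$ for all $h\in\cT$. Since $\cT$ is invariant under $h\mapsto h(R\,\cdot)/a_h(B_R)$, we get
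\begin{equation}\label{eq:round}
c\,a_h(B_R)\le\abs{h(x)}\le c^{-1}a_h(B_R)\qquad\text{for }\abs x=R>0,\ h\in\cT.
\end{equation}

If $h\in\cT$ is constant, then $\abs h=1$ and $m=0$. If $h$ is non-constant, then $\max_{\partial B_R}\abs h\to\infty$ as $R\to\infty$, since $h$ is open and unbounded. By \eqref{eq:round}, $h$ is proper. It then has a positive degree, which is the sum of the local indices over any fiber. The fiber over $0$ is contained in $\{0\}$, so $h(0)=0$ and the degree is $i(0,h)=m\ge1$. This proves (ii).

We may apply Lemma \ref{lem:limits} at any $x\in B_1$ with $m(x)\ge1$. This gives arbitrarily small admissible balls of degree $m(x)$ centered at $x$. Hence $\sum_{x\in B_1}m(x)\le M$, and the last assertion of the theorem follows.

For (iii), suppose first that $m\ge1$. Let $h\in\cT$ and $R>1$, and put
\[
\Delta=\log a_h(B_R),\qquad V=B_R\setminus\overline{B_1},\qquad\cE=\int_V\frac{\abs{Dh}^n}{\abs h^n}.
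\]
The map $h$ is open and has no zeros in $\overline V$. Thus \eqref{eq:round} gives $e^\Delta\ge c^2$, and $c^3\le\abs h\le c^{-3}e^\Delta$ on $V$. Every value is taken at most $m$ times, so the area formula yields
\[
\cE\le Km\omega(\Delta+C_f).
\]
Integrating $\log\abs h$ along radii, and using \eqref{eq:round} and H\"older's inequality, we obtain
\[
\omega(\Delta-C_f)\le\int_V\frac{\abs{Dh}}{\abs h}\abs x^{1-n}\le\cE^{1/n}(\omega\log R)^{1-1/n}.
\]
Since $h/\abs h$ has degree $m$ on every $\partial B_t$, we have $m\omega\le\int_{\partial B_t}(\abs{Dh}/\abs h)^{n-1}$ for a.e.\ $t$. Integrating against $dt/t$ gives
\[
m\omega\log R\le\cE^{1-1/n}(\omega\log R)^{1/n}.
\]
These three estimates show that, as $R\to\infty$ and uniformly over $\cT$,
\[
\frac{m^{1/(n-1)}}K-o(1)\le\frac{\log a_h(B_R)}{\log R}\le(Km)^{1/(n-1)}+o(1).
\]
This also holds for $m=0$, because then $a_h(B_R)=1$. For fixed $R$, every cluster value of $a(Rr)/a(r)$ as $r\to0$ has the form $a_h(B_R)$ with $h\in\cT$. We multiply these ratios over $r=R^{-l}$, and use the monotonicity of $ra(r)$ for the intermediate radii. Letting $R\to\infty$ then gives (iii).
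\end{proof}

\subsection{Uniform convergence}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $B$ be a ball centered at $x$, let $\sigma^*$ be the decreasing rearrangement of $\sigma|_B$, and recall that $\norm\sigma_{L^{n,1}(B)}=\int_0^\infty t^{1/n-1}\sigma^*(t)\,dt$. With $t_i=\abs{\theta^iB}$, the numbers $\kappa_i$ in \eqref{eq:recursion} satisfy
\[
\kappa_i\le Ct_i^{\frac1n-\frac1{p_1}}\Big(\sum_{l\ge i}t_l\,\sigma^*(t_{l+1})^{p_1}\Big)^{\frac1{p_1}}\le C\sum_{l\ge i}\Big(\frac{t_l}{t_i}\Big)^{\frac1{p_1}-\frac1n}t_l^{\frac1n}\sigma^*(t_{l+1}).
\]
Since $p_1<n$, it follows that $\Theta:=\sum_i\kappa_i\le C\norm\sigma_{L^{n,1}(B)}$.

Suppose that this norm is small in terms of $n$ and $K$. Then \eqref{eq:recursion} applies, and the partial sums $O_l=\sum_{i\le l}o_i$ satisfy $O_l\le o_0+\frac13O_l+C\Theta(b_0+CO_l)$. Hence $\sum_io_i\le2o_0+C\Theta b_0$. As $f$ is continuous, the second part of \eqref{eq:recursion} gives
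\begin{equation}\label{eq:pointwise}
\abs{f(x)-f_B}\le Co_f(B)+C\norm\sigma_{L^{n,1}(B)}\abs{f_B}.
\end{equation}

Let $h_j=h_{r_j}\to h$ as in Theorem \ref{thm:main}, and let $R>0$. We have $\norm{\sigma_{r_j}}_{L^{n,1}(B_{R+1})}=\norm\sigma_{L^{n,1}(B_{r_j(R+1)})}\to0$. Applying \eqref{eq:pointwise} to $h_j$ on the balls $B(x,s)$ with a fixed $s\le1$, we get
\[
\limsup_{j\to\infty}\sup_{B_R}\abs{h_j-h}\le\sup_{x\in B_R}\big(Co_h(B(x,s))+\abs{h(x)-h_{B(x,s)}}\big).
\]
The right side tends to zero with $s$, so the convergence is locally uniform. Since $\sigma_{r_j}\to0$ in $L^n_\loc$, the case $q=n$ of \eqref{eq:cacc} bounds $h_j$ in $W^{1,n}_\loc$. This gives the weak convergence.

Finally, $h(0)=\lim_jh_j(0)=0$, so $m\ge1$. By uniform convergence, for all small $r$ the map $h_r$ has no zeros on $\partial B_1$, and $h_r/\abs{h_r}$ has degree $m$ there. Hence $0$ is an isolated zero of $f$, and $i(0,f)=m$.
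\end{proof}

\section{Sharpness of the assumptions}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For these $\Sigma$, condition \eqref{eq:weak} means that $t\sigma(t)\to0$ as $t\to0$, and condition \eqref{eq:lorentz} means that $\int_0^1\sigma<\infty$.

For (i), choose $c>0$ and $r_j\downarrow0$ with $r_j\sigma(r_j)\ge c$. Put $\gamma=K^{1/(n-1)}$ and $E=\bigcup_j[\log r_j-1,\log r_j]$. For $\eps\in(0,1)$, define $f(0)=0$ and
\[
f(x)=e^{u(\log\abs x)}\frac x{\abs x},\qquad u(0)=0,\quad u'=\gamma+\eps\mathbf 1_E.
\]
Since $u'\ge1$, the map $f$ is Lipschitz, and
\[
\frac{\abs{Df}^n-KJ_f}{\abs f^n}=\frac{(u')^n-Ku'}{\abs x^n}.
\]
This vanishes when $\log\abs x\notin E$. For $r_j/e\le\abs x\le r_j$ it is at most $C\eps r_j^{-n}$, whereas $\Sigma(x)\ge c^nr_j^{-n}$. So \eqref{eq:qrval} holds for small $\eps$.

The maps $h_{r_j}$ are locally uniformly Lipschitz, so a subsequence converges locally uniformly. On the annulus $1/e<\abs x<1$, the limit is a positive multiple of $\abs x^{\gamma+\eps-1}x$. This map has distortion $(\gamma+\eps)^{n-1}>K$. If $t\sigma(t)\ge c$ for all $t\le t_0$, we instead take $E=(-\infty,\log t_0]$. Then, on any given compact set, $h_r$ equals one fixed multiple of $\abs x^{\gamma+\eps-1}x$ for all small $r$.

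For (ii), let $\tilde\sigma(t)=\min(\sigma(t),1/t)$. Then $\int_0^1\tilde\sigma=\infty$. Indeed, either $\tilde\sigma=\sigma$ near $0$, or there are arbitrarily small $t$ with $\sigma(t)\ge1/t$, in which case $\int_{t/2}^t\tilde\sigma\ge1/2$. Define $f(0)=0$ and
\[
f(x)=\exp\Big(-\int_{\abs x}^1\tilde\sigma\Big)\,(1,0,\dots,0).
\]
This map is continuous, with $J_f=0$ and $\abs{Df}=\tilde\sigma(\abs x)\abs f$. Since $t\tilde\sigma(t)\le1$, we have $\int_{B_1}\abs{Df}^n\le\omega/n$. Thus $f\in W^{1,n}(B_1,\R^n)$ solves \eqref{eq:qrval}. All its rescalings take values in a fixed line, so they cannot converge to an open map.
\end{proof}

The last example shows that uniform convergence can fail in Theorem \ref{thm:main} even when $f$ is continuous, $\Sigma\in L^1$, and $m=1$.

\begin{ex}
Let $K>1$ and $x_l=(2^{-l},0,\dots,0)$ for $l\ge1$. Points have zero $n$-capacity, so there are $u_l\in C_0^\infty(B(x_l,2^{-l-3}))$ with $0\le u_l\le1$, $u_l(x_l)=1$ and $\norm{\nabla u_l}_n\le2^{-l}$. Put $u=\sum_lu_l$ and $f(x)=e^{u(x)}x$. Then $f$ is continuous, and by Young's inequality it satisfies \eqref{eq:qrval} with $\Sigma=C\abs{\nabla u}^n\in L^1$. The maps $f(rx)/r$ converge to the identity in $L^s_\loc$ for all $s<\infty$. However, for every small $r$ there is a point with $1/4\le\abs x\le1/2$ at which $f(rx)/r=ex$. Hence no sequence $h_{r_j}$ with $r_j\to0$ converges uniformly on $\overline{B_{1/2}}$.
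\end{ex}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{Ba} J. M. Ball, \emph{Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Rational Mech. Anal. 63 (1976/77), 337--403.

\bibitem{BBC} L. Baratchart, A. Borichev and S. Chaabi, \emph{Pseudo-holomorphic functions at the critical exponent}, arXiv:1309.3079.

\bibitem{CPZ} A. Coffman, Y. Pan and Y. Zhang, \emph{Unique continuation for a gradient inequality with $L^n$ potential}, arXiv:2402.15503.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

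\bibitem{DKO} A. Dole\v zalov\'a, I. Kangasniemi and J. Onninen, \emph{Mappings of generalized finite distortion and continuity}, arXiv:2210.14141.

\bibitem{FZ} D. Faraco and X. Zhong, \emph{A short proof of the self-improving regularity of quasiregular mappings}, Proc. Amer. Math. Soc. 134 (2006), 187--192.

\bibitem{GMRV} V. Ya. Gutlyanski\u\i, O. Martio, V. I. Ryazanov and M. Vuorinen, \emph{Infinitesimal geometry of quasiregular mappings}, Ann. Acad. Sci. Fenn. Math. 25 (2000), 101--130.

\bibitem{Iw} T. Iwaniec, \emph{$p$-harmonic tensors and quasiregular mappings}, Ann. of Math. 136 (1992), 589--624.

\bibitem{IM} T. Iwaniec and G. Martin, \emph{Geometric function theory and non-linear analysis}, Oxford University Press, 2001.

\bibitem{KO1} I. Kangasniemi and J. Onninen, \emph{On the heterogeneous distortion inequality}, Math. Ann. 384 (2022); correction, 2024.

\bibitem{KO2} I. Kangasniemi and J. Onninen, \emph{A single-point Reshetnyak's theorem}, Trans. Amer. Math. Soc. 378 (2025).

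\bibitem{KO3} I. Kangasniemi and J. Onninen, \emph{Linear distortion and rescaling for quasiregular values}, arXiv:2404.02073.

\bibitem{KOZ} I. Kangasniemi, J. Onninen and Y. Zhu, \emph{Values of finite distortion: Reshetnyak's theorem, the Liouville theorem, and the Lusin (N) -property}, arXiv:2602.03254.

\bibitem{KZ} I. Kangasniemi and Y. Zhu, \emph{The Great Picard theorem for quasiregular values}, arXiv:2610.27976.

\bibitem{Le} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem{MV} J. J. Manfredi and E. Villamor, \emph{An extension of Reshetnyak's theorem}, Indiana Univ. Math. J. 47 (1998), 1131--1145.

\bibitem{OZ} J. Onninen and X. Zhong, \emph{Mappings of finite distortion: a new proof for discreteness and openness}, Proc. Roy. Soc. Edinburgh Sect. A 138 (2008), 1097--1102.

\bibitem{Ra} K. Rajala, \emph{The local homeomorphism property of spatial quasiregular mappings with distortion close to one}, Geom. Funct. Anal. 15 (2005), 1100--1127.

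\bibitem{Ri} S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem{YZ} B. Yan and Z. Zhou, \emph{Stability of weakly almost conformal mappings}, Proc. Amer. Math. Soc. 126 (1998), 481--489.

\end{thebibliography}

\end{document}
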